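\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Saturated orbit closures in arbitrary strata}
\author{Claude}
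\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\GL^+(2,\R)$-orbit closures that are saturated for the absolute period foliation of a stratum. We prove that a primitive saturated orbit closure of rank $r \geq 2$ has at most $2r-2$ zeros, and is defined over $\Q$ unless it has only one zero. In rank at least $2$, we classify the saturated orbit closures whose leaves are all closed. We deduce that a stratum with at least three zeros has only finitely many primitive saturated orbit closures. When there is a simple zero, we find all of the primitive ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\cM_g(m_1,\dots,m_n)$ be the stratum of holomorphic $1$-forms $(X,\om)$ of genus $g \geq 2$ with $n$ distinct zeros, of orders $m_1,\dots,m_n$. Moving the zeros relative to one another, without changing any integral of $\om$ over a closed loop, traces out a leaf of the {\em absolute period foliation}. A $\GL^+(2,\R)$-orbit closure $\cM$ is {\em saturated} if it contains the leaf through each of its points.

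For $g \geq 3$, a saturated orbit closure in the principal stratum is the whole stratum or consists of torus covers. This follows from the work of Calsamiglia--Deroin--Francaviglia \cite{CDF}, and Winsor \cite{Win:saturated} gave a direct proof using flat pairs of pants. The same problem for other strata is posed in \cite{Win:ergodic}, and there the examples are more plentiful. Every orbit closure in a minimal stratum $\Om\cM_g(2g-2)$ is saturated. So are the Prym loci in $\Om\cM_g(g-1,g-1)$ whose involution exchanges the two zeros. Branched covers produce further examples.

We say that $\cM$ is {\em primitive} if a form with dense orbit in $\cM$ is not the pullback of a holomorphic $1$-form by a map of degree greater than $1$. Apart from loci of torus covers, every saturated orbit closure comes from a primitive one by an explicit covering construction (Lemma \ref{lem:cover}). The {\em rank} of $\cM$ is half the complex dimension of the space in which its absolute periods vary. Our main result places no restriction on the orders of the zeros.

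\begin{thm} \label{thm:main}
Let $\cM$ be a primitive saturated orbit closure of rank $r \geq 2$ in a stratum with $n \geq 2$ zeros. Then
\[
n \leq 2r - 2 .
\]
Moreover, $\cM$ is defined over $\Q$ in period coordinates, and $\cM$ contains a leaf that is not closed.
\end{thm}

Equality holds for every principal stratum, and for the Prym loci of rank $2$ in $\Om\cM_3(2,2)$, $\Om\cM_4(3,3)$, and $\Om\cM_5(4,4)$. When $n = 2g-2$ the inequality says $r = g$, which is the higher rank case of the theorem in \cite{Win:saturated}. Theorem \ref{thm:main} has the following consequences.

\begin{cor} \label{cor:closed}
Let $\cM$ be a saturated orbit closure of rank at least $2$ in any stratum. Every leaf in $\cM$ is closed if and only if $\cM$ consists of covers, possibly of degree $1$, of forms in a minimal stratum. These conditions hold whenever $\cM$ is not defined over $\Q$.
\end{cor}

\begin{cor} \label{cor:finite}
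A stratum with at least three zeros contains only finitely many primitive saturated orbit closures, and none of them has rank $2$.
\end{cor}

Both assertions of Corollary \ref{cor:finite} fail for two zeros, because of the loci of eigenforms in $\Om\cM_2(1,1)$ and in Prym loci \cite{McM:SL2R}, \cite{McM:Prym}.

In the presence of a simple zero we can list the primitive examples in every rank, under a hypothesis weaker than saturation. Call a zero {\em free} if it can be moved within $\cM$ while the absolute periods and the relative periods between the other zeros stay fixed.

\begin{thm} \label{thm:simple}
A primitive orbit closure with a free simple zero is either a connected component of a stratum or a locus of eigenforms in $\Om\cM_2(1,1)$.
\end{thm}

The statement one would most like is that a primitive saturated orbit closure with $n \geq 2$ is always a stratum component or is contained in a Prym locus in $\Om\cM_g(g-1,g-1)$. We prove this only for strata with a simple zero.

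Here is the plan of the proof of Theorem \ref{thm:main}. Near a zero of high order there need not be a pair of pants, so we work with a coarser invariant. The {\em flux} of a class of parallel cylinders at a zero is the total circumference arriving from below minus the total circumference leaving above. Nonzero flux forces $\cM$ to be defined over $\Q$, and a zero with nonzero flux meets at least three classes. In Section \ref{sec:cross}, we show that if a zero enters a class of cylinders and no flux can be created, then all of its vertical rays enter at the same moment. By a theorem of Apisa--Wright on marked points, this cannot go on forever in a primitive orbit closure. In Section \ref{sec:count}, we find a horizontally periodic form on which every zero meets at least two classes. The inequality then comes from an Euler characteristic count. The corollaries are deduced in Section \ref{sec:cor}, background is collected in Section \ref{sec:orbit}, and Theorem \ref{thm:simple} is proved in Section \ref{sec:simple}. \\

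\paragraph{\bf Notes and references.} Apart from \cite{Win:saturated}, the closest work is that of Yang \cite{Yang}, who shows that a saturated orbit closure of rank $r < g$ satisfies $r \leq g - \lceil n/2 \rceil$. Theorem \ref{thm:main} bounds the rank from the other side, by a quantity independent of $g$. Orbit closures of rank $g$, and of rank at least $g/2+1$, are classified in \cite{MW:fullrank} and \cite{AW:highrank}. Winsor \cite{Win:connected} classifies leaf closures in connected strata outside an unspecified saturated invariant subvariety. By Theorem \ref{thm:simple}, that subvariety consists of branched covers when there is a simple zero.

The idea of splitting a twist along a leaf into twists of smaller collections of cylinders is used in \cite{HW}, \cite{Ygo}, and \cite{Win:saturated}. Collapsing cylinders and continuing past the collapse is a technique we take from \cite{Win:saturated} and \cite{AW:highrank}. The residue formula in Section \ref{sec:simple} is the classical variational formula of Rauch, which also underlies Yang's inequality.

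\section{Closed leaves and finiteness} \label{sec:cor}

Here we derive the two corollaries from Theorem \ref{thm:main}. The first step is the reduction to the primitive case.

\begin{lem} \label{lem:cover}
Let $\cM$ be a saturated orbit closure that does not consist of torus covers. There is a primitive saturated orbit closure $\cN$, with the same rank and field of definition, such that $\cM$ is the closure of a component of a space of branched covers of forms in $\cN$. These covers are totally ramified over the zeros. Their other branch points vary freely, and each has a single ramification point above it.
\end{lem}

\begin{proof}
Let $(X,\om)$ have dense orbit in $\cM$, and write $\om = f^\ast\eta$ with $f : X \to Y$ of maximal degree. Let $\cN$ be the orbit closure of $(Y,\eta)$, which is primitive. The covers of forms in $\cN$ with the branching data of $f$ form a $\GL^+(2,\R)$-invariant locus that is linear in period coordinates, so they include a neighborhood of $(X,\om)$ in $\cM$. Along this locus, the integral of $\om$ between two zeros in one fiber of $f$ is a fixed rational combination of absolute periods. Saturation therefore forces distinct zeros of $\om$ into distinct fibers, which gives the stated ramification. Moving one zero of $\om$ moves only its image in $Y$. Hence $\cN$ is saturated, the other branch points vary freely, and the tangent space to $\cM$ is the full pullback of the tangent space to $\cN$ with these points marked.
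\end{proof}

\begin{proof} (of Corollary \ref{cor:closed})
If $\cM$ consists of covers of forms in a minimal stratum, then the base form is constant along leaves. Each leaf is then a component of the set of forms in $\cM$ covering a fixed form, so it is closed.

Conversely, suppose all leaves in $\cM$ are closed, and let $\cN$ be as in Lemma \ref{lem:cover}. The covers with distinct branch points form a fiber bundle over $\cN$. Its fibers have finitely many components, each contained in a leaf. So the preimage of a leaf in $\cN$ lies in finitely many leaves of $\cM$, all of which map into that leaf. Convergent sequences in $\cN$ lift to convergent sequences, so all leaves in $\cN$ are closed. By Theorem \ref{thm:main}, $\cN$ lies in a minimal stratum. The same conclusion holds if $\cM$, and hence $\cN$, is not defined over $\Q$.
\end{proof}

\begin{proof} (of Corollary \ref{cor:finite})
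Theorem \ref{thm:main} excludes rank $2$. By Theorem 1.5 in \cite{EFW}, all but finitely many orbit closures in a stratum either consist of torus covers or are contained in an orbit closure of rank $2$. An orbit closure containing a primitive saturated orbit closure is itself primitive and saturated. So when $n \geq 3$, a primitive saturated orbit closure is one of the finitely many exceptions.
\end{proof}

\section{Background on orbit closures} \label{sec:orbit}

We write $X$ for $(X,\om)$. By \cite{EMM}, an orbit closure $\cM$ is an immersed suborbifold cut out by real linear equations in period coordinates. We always work on one branch, with the zeros labelled. Let $T \subset H^1(X,Z(\om);\R)$ be the real tangent space, and let $p$ be the projection to $H^1(X;\R)$. For a zero $z$, let $\rho_z \in \ker(p)$ assign to a relative cycle the coefficient of $z$ in its boundary. Thus $z$ is free when $\rho_z \in T$, and $\cM$ is saturated when $\ker(p) \subset T$.

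Two relative cycles are {\em $\cM$-parallel} if they define proportional elements of $T^\ast$. A {\em class} is a maximal collection of cylinders with $\cM$-parallel core curves. A cylinder $C$ has a core curve $\gam_C$, a circumference $w_C$, and a height $h_C$. Let $\bet_C$ be a saddle connection crossing $C$ from bottom to top, and let $\gam_C^\ast$ be the relative cohomology class dual to $\gam_C$, with $\gam_C^\ast(\bet_C) = 1$. We use the following results.

\begin{enumerate}
\item[(A)] The subspace $p(T)$ is symplectic \cite{AEM}. Its dimension is $2r$.
\item[(B)] The Galois conjugates of $p(T)$, indexed by the embeddings of the field of definition of $\cM$, are in direct sum \cite{Wri:field}. Together with the symplectic complement of their sum, they give an orthogonal decomposition of $H^1(X;\R)$ into real variations of Hodge structure \cite{Fil}.
\item[(C)] For every class $\cC$, the shear $\sig_\cC = \sum_{C \in \cC} h_C \gam_C^\ast$ lies in $T$ \cite{Wri:cylinder}.
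\item[(D)] The ratios of circumferences of cylinders in a common class take only finitely many values on $\cM$ \cite{MW:boundary}.
\item[(E)] Every horocycle orbit closure contains a horizontally periodic form \cite{SW}.
\item[(F)] Suppose $\cM$ does not consist of torus covers, $X$ has dense orbit in $\cM$, and $x_1,x_2 \in X$ are distinct points such that each $(X,x_j)$ has dense orbit in the space of forms in $\cM$ with one marked point. Then either $(X,x_1,x_2)$ has dense orbit in the space of forms in $\cM$ with two marked points, or some covering from $X$ to a half-translation surface identifies $x_1$ with $x_2$ \cite{AW:marked}.
\item[(G)] Suppose a sequence in $\cM$ converges in the partial compactification of \cite{MW:boundary}, and let $X_0$ be a component of the limit. Then $X_0$ lies in an orbit closure whose real tangent space consists of the restrictions to $X_0$ of those elements of $T$ that annihilate the vanishing cycles (Section 2 in \cite{MW:boundary}, see also \cite{CW}).
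\end{enumerate}

\begin{lem} \label{lem:twist}
Let $\cC$ be a class of horizontal cylinders on $X \in \cM$.
\begin{enumerate}
\item On $T$, the symplectic pairing with $p(\sig_\cC)$ is a nonzero multiple of evaluation on a core curve of $\cC$. If $\xi = \sum_{C \in \cC} t_C \gam_C^\ast \in T$, then $p(\xi) \in \R\, p(\sig_\cC)$, and $p(\xi) = 0$ if and only if $\sum t_C w_C = 0$.
\item On a nearby form in $\cM$ where all horizontal saddle connections of $X$ are still horizontal, the class consists of the same cylinders with the same boundaries.
\item If $\xi \in T$ vanishes on all horizontal saddle connections, then $\xi|_\cC := \sum_{C \in \cC} \xi(\bet_C)\gam_C^\ast$ lies in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $C_0 \in \cC$. Up to sign, the pairing of $\sum t_C\gam_C^\ast$ with $u \in T$ is $\sum t_C u(\gam_C) = (\sum t_C w_C)\, u(\gam_{C_0})/w_{C_0}$, so (1) follows from (A). By (D), the cylinders in the class have bounded circumference near $X$. An infinite horizontal separatrix on $X$ remains long on nearby forms, so these cylinders are bounded by saddle connections of $X$. This proves (2). For (3), apply (C) to $X + it\xi$ with $t$ small, where the shear of the class is $\sig_\cC + t\,\xi|_\cC$.
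\end{proof}

Now assume that $\cM$ is saturated and that every horizontal saddle connection on $X$ is a loop. Regard each horizontal cylinder as an arrow from the zero on its bottom to the zero on its top. A class $\cC$ of horizontal cylinders then forms a directed graph, whose connected components we call the {\em pieces} of $\cC$. The {\em flux} of $\cC$ at $z$ is
\[
\phi_z(\cC) = \sum_{C \in \cC} \rho_z(\bet_C)\, w_C .
\]
By Lemma \ref{lem:twist}, $\rho_z|_\cC \in T$, and $p(\rho_z|_\cC) = 0$ exactly when $\phi_z(\cC) = 0$. The fluxes at the zeros of a piece sum to $0$. We call $\cC$ {\em balanced} if all of its fluxes vanish.

\begin{lem} \label{lem:flux}
\begin{enumerate}
\item If $\cC$ is unbalanced, then $\cM$ is defined over $\Q$, and every piece of $\cC$ has nonzero flux at two or more zeros.
\item If $X$ is horizontally periodic and some class has nonzero flux at $z$, then at least three classes do.
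\end{enumerate}
\end{lem}

\begin{proof}
If $\phi_z(\cC) \neq 0$, then $p(\rho_z|_\cC)$ is a nonzero rational vector in $p(T)$, so $\cM$ is defined over $\Q$ by (B). A piece without flux contains a directed cycle. On this cycle $\sig_\cC$ is positive and $\rho_z|_\cC$ vanishes, which is impossible since $p(\sig_\cC)$ is a multiple of $p(\rho_z|_\cC)$. For (2), the cycle $\sum_C \rho_z(\bet_C)\gam_C$, summed over all horizontal cylinders, is null-homologous. This gives a linear relation in $T^\ast$ with one nonzero term for each class with nonzero flux at $z$, and no two terms are proportional.
\end{proof}

\section{Moving a zero through a class of cylinders} \label{sec:cross}

In this section and the next, $\cM$ satisfies the hypotheses of Theorem \ref{thm:main}.

Call $X \in \cM$ {\em horizontally generic} if it has a horizontal cylinder, with core curve $\gam$, and every integral relative cycle with real period is a multiple of $\gam$ in $T^\ast$. Any form with a horizontal cylinder can be perturbed to be horizontally generic. On such a form, the horizontal saddle connections are loops and the horizontal cylinders make up a single class $\cD$. Let $\Om$ be the closure of their union. A zero with nonzero flux lies on $\partial\Om$. If $u \in T$ and $u(\gam) = 0$, then $u$ agrees with $u|_\cD$ on $\Om$, so Lemma \ref{lem:twist} shows:
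\begin{equation} \label{eq:inside}
\text{a closed curve $c \subset \Om$ with $\sig_\cD(c) = 0$ is a multiple of $\gam$ in $T^\ast$.}
\end{equation}
Since $r \geq 2$, it follows that $\Om \neq X$.

Suppose $X$ has no vertical saddle connections, and fix a zero $z$. For $t \geq 0$, the form $X_t = X + it\rho_z \in \cM$ is obtained by slitting $X$ along all upward segments of length $t$ from $z$ and regluing the sides cyclically. Away from the slits we identify $X_t$ with $X$. Every horizontal cylinder on $X_t$ is $\cM$-parallel to $\gam$, and we write $\Om_t$ for the closure of their union.

Call $t$ {\em good} if $\Om_t$ is nonempty. This is an open condition, and $X_t$ is horizontally generic at all but countably many good times. Near a good time the circumferences are bounded, by (D). So in a compact interval of good times, the cylinders and their boundaries persist except at finitely many {\em critical} times. At a critical time, $z$ is joined by a horizontal saddle connection to another zero $z'$, which is unique by genericity. \\

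\paragraph{\bf The picture at a critical time.} Shift $t$ so that the critical time is $0$. Let $E$ be the connected ribbon graph formed by the horizontal separatrices of $z$ and $z'$ on $X_0$. It has finite edges and infinite rays. Each face of $E$ lies above or below $E$. A face is either {\em closed}, in which case it bounds a horizontal cylinder, or {\em open}, in which case it ends in a leftward ray and a rightward ray. A face is {\em mixed} if it contains both zeros.

We only look at a thin neighborhood of a large compact part of $E$. For small $t \neq 0$, the graph $E$ separates there into graphs $E_z$ and $E_{z'}$ with one vertex each, joined by strips of height $|t|$. A strip is either an {\em annulus}, which is a thin horizontal cylinder, or a {\em band} whose ends follow rays of $E$. By (D), bands are disjoint from the horizontal cylinders. Each face of $E$ becomes a face of $E_z$ or of $E_{z'}$, and we say it {\em belongs} to that zero. A mixed face above $E$ belongs to the higher zero, and a mixed face below $E$ belongs to the lower zero. An edge of $E_z$ or $E_{z'}$ survives the critical time unless it is {\em split}, meaning that the other zero arrives in its interior.

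\begin{lem} \label{lem:cross}
Suppose $\cD$ is balanced just before a critical time. Then one of the following holds.
\begin{enumerate}
\item[(a)] The class $\cD$ has at most two pieces just before the critical time, and some horizontally generic form in $\cM$ has an unbalanced class.
\item[(b)] The class $\cD$ is balanced just after the critical time. The number of pieces and the set of zeros on $\partial\Om_t$ are the same before and after. If $z$ and $z'$ both lie on $\partial\Om_t$, then $\partial\Om_t$ consists of the same saddle connections before and after, and none is split.
\end{enumerate}
\end{lem}

\begin{proof}
All forms considered below are obtained by moving $z$ near $E$, which does not affect a piece containing neither $z$ nor $z'$. If one of these forms is unbalanced, there is no such piece by Lemma \ref{lem:flux}, and (a) holds. So assume they are all balanced.

For a given sign of $t$, the strips are then all annuli or all bands. Otherwise, $\rho_z|_\cD$ would be nonzero on a loop that goes from $z$ to $z'$ across an annulus and returns across a band. As $t$ increases through $0$, each mixed closed face decreases $\phi_z(\cD)$ by its length, and only annuli can make up for this. So if there are bands for both signs of $t$, no closed face is mixed. A mixed open face produces a band along its rightward ray for one sign of $t$. So if there are annuli for both signs of $t$, no open face is mixed. In both cases (b) holds.

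In the remaining case we may assume, after reversing time and exchanging $z$ with $z'$ if necessary, that there are bands for $t < 0$ and annuli for $t > 0$. Give a closed face the label $1$ if it belongs to $z$ for $t < 0$. Give an open face the label $1$ if it belongs to $z$ for $t > 0$. Give all other faces the label $0$. Since there are no bands for $t > 0$, the two faces along a ray of $E$ both have label $1$ if the ray starts at $z$, and both have label $0$ otherwise. We will show that all labels are equal.

{\em Step 1: the labels are unchanged by sliding.} For $t < 0$, we can move $z$ to the right by $s \in \R$ before raising it. This slides the bottom of each band along its top. For all but finitely many $s$, it gives a new graph $E(s)$ with the same faces. Call $s$ {\em admissible} if $E(s)$ has a mixed closed face. Then $0$ is admissible, and for admissible $s$ the strips for $t > 0$ are annuli, so labels are defined as above.

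Let $A$ be an open face that lies below $E_z$ for $t < 0$. If its leftward ray in $E(s)$ starts at $z$, the same is true for all smaller $s$. If its rightward ray starts at $z$, the same is true for all larger $s$. If $A$ had label $1$ at $s_1$ and label $0$ at $s_2$, we would get both $s_1 < s_2$ and $s_1 > s_2$. So the label of $A$ is the same for all admissible $s$. The same applies to open faces above $E_{z'}$.

{\em Step 2: no edge has label $1$ below it and label $0$ above it.} Suppose an edge does, and let $A$ and $B$ be the faces below and above it. For $t < 0$, $A$ belongs to $z$ and $B$ belongs to $z'$. The edge is therefore the overlap of an edge $a \subset A$ on the bottom of a band with an edge $b \subset B$ on its top. If $A$ is open, its label shows that it contains only $z$. If $B$ is open, it contains only $z'$. In particular, $a$ and $b$ are finite, and $A$ and $B$ are not both open.

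Suppose $A$ is open and $B$ is closed. Slide until each of $a$ and $b$ contains an endpoint of the other. Both faces are now mixed, so the slide is admissible and $A$ has label $0$, contradicting Step 1. The case where $A$ is closed and $B$ is open is symmetric.

Suppose $A$ and $B$ are both closed. Slide until the leftmost corner on the bottom of the band lies under $b$. This is admissible, and the leftward ray along the band starts at $z'$. Next, slide until the leftmost corner on the top of the band lies over $a$. This is also admissible, and the same ray now starts at $z$. The face below this ray has changed its label, again contradicting Step 1.

{\em Step 3: all labels agree.} Let $\ell^+(e)$ and $\ell^-(e)$ be the labels above and below a finite edge $e$ of $E$. We claim that
\[
\sum_e |e| \left( \ell^+(e) - \ell^-(e) \right) = 0 .
\]
The closed faces contribute $-\phi_z(\cD)$, computed for $t < 0$, and this is $0$. The open faces with label $1$ are the open faces of $E_z$ for $t > 0$. The finite edges of $E_z$ have the same total length whether counted from above or from below, so these faces contribute $\phi_z(\cD)$, computed for $t > 0$. This is also $0$. By Step 2 every term in the sum is nonnegative, so every term vanishes. Since $E$ is connected, all labels agree.

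If the common label is $0$, then $z$ lies outside $\Om_t$ for $t < 0$ and in its interior for $t > 0$, while $z'$ lies on $\partial\Om_t$ for both signs. If it is $1$, the same holds with $z$ and $z'$ exchanged. For either sign of $t$, the cylinders along $E$ lie in a single piece. Thus (b) holds.
\end{proof}

The next lemma prevents critical times from accumulating.

\begin{lem} \label{lem:good}
Suppose all $t \in [t_1,t_0)$ are good, and that on this interval $\Om_t$ has constant area and is bounded by the same saddle connections. Then $t_0$ is good.
\end{lem}

\begin{proof}
We may assume $X_{t_1}$ is horizontally generic. On $X_{t_0}$, the saddle connections in $\partial\Om_{t_1}$ are still closed horizontal curves. They bound a region $\Om'$ of positive area, and closed curves in the interior of $\Om'$ satisfy (\ref{eq:inside}). Let $f$ be one of the boundary curves, which is $\cM$-parallel to $\gam$.

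By (E), a sequence of horizontal shears of $X_{t_0}$ converges to a horizontally periodic form. After passing to a subsequence, $f$ converges to a closed horizontal curve, and $\Om'$ converges to a region containing a horizontal cylinder $B$. The class $\cB$ of $B$ satisfies $\sig_\cB(f) = 0$. Far enough along the sequence, $B$ persists, so it gives a cylinder in $\Om'$. By Lemma \ref{lem:twist}, $\sig_\cB(\gam) = 0$ implies $\sig_\cD(\gam_B) = 0$. By (\ref{eq:inside}), this cylinder is $\cM$-parallel to $\gam$, so it is horizontal on $X_{t_0}$.
\end{proof}

We now use primitivity.

\begin{lem} \label{lem:separate}
Let $X$ be horizontally generic, and let $z \notin \partial\Om$ be a zero. After perturbing $X$ without changing the cylinders in $\cD$ or their boundaries, and applying a matrix that preserves the horizontal direction, there is a noncritical $t_1 > 0$ such that all $t \in [0,t_1]$ are good and $z \in \partial\Om_{t_1}$.
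\end{lem}

\begin{proof}
Choose $Y \in \cM$ with dense orbit, on which integral relative cycles have $\R$-proportional periods only if they are proportional in $T^\ast$. Take two distinct segments from $z$ on $Y$ with the same generic holonomy $v$, and let $x_1,x_2$ be their endpoints. Since $Y$ is primitive, a nontrivial covering from $Y$ to a half-translation surface is the quotient by an involution negating the $1$-form. Such an involution can exchange $x_1$ and $x_2$ only if $2v$ is a relative period. So by (F), $(Y,x_1,x_2)$ has dense orbit.

Using Lemma \ref{lem:twist}, we can therefore replace $X$ by a nearby horizontally generic form in the orbit of $Y$, with $x_1$ in the interior of $\Om$ and $x_2 \notin \Om$. Apply a matrix preserving the horizontal direction so that the two segments point upward, and let $h$ be their length. There are no vertical saddle connections, since $v$ is generic.

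Suppose there is no $t_1$ as in the statement, and let $[0,t_0)$ be the maximal interval of good times. Between critical times, $\partial\Om_t$ consists of saddle connections at zeros other than $z$, which the surgery does not move. At a critical time, the cylinders that appear or disappear have area tending to $0$. So up to null sets, $\Om_t$ is the fixed subset $\Om$ of $X$ for all $t < t_0$. In finite time the slits meet $\partial\Om$ finitely often, so Lemma \ref{lem:good} gives $t_0 = \infty$. But for $t$ near $h$, one slit ends inside $\Om$ and another ends outside $\Om$. Then $z \in \partial\Om_t$, a contradiction.
\end{proof}

\begin{lem} \label{lem:generic}
\begin{enumerate}
\item On a horizontally generic form, a balanced class has at most two pieces.
\item For each zero $z$, there is a horizontally generic form on which $\cD$ is unbalanced and $z \in \partial\Om$.
\end{enumerate}
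In particular, $\cM$ is defined over $\Q$.
\end{lem}

\begin{proof}
Suppose $\cD$ is balanced on $X$. We claim that some zero can be moved until case (a) of Lemma \ref{lem:cross} occurs. If there is a zero $z \notin \partial\Om$, move it as in Lemma \ref{lem:separate}. The set of zeros on $\partial\Om_t$ eventually changes, so (b) cannot hold at every critical time.

If all zeros lie on $\partial\Om$, shear $X$ so that it has no vertical saddle connections, and move any zero $z$. The vertical flow is minimal, so at some time $h$ an upward ray from $z$ reaches a saddle connection in $\partial\Om$ based at another zero. As long as (b) holds, the saddle connections in $\partial\Om_t$ persist. The area of $\Om_t$ is constant, because its derivative is $\phi_z(\cD) = 0$, so all times are good by Lemma \ref{lem:good}. One of these saddle connections is split by time $h$, so (b) fails at some critical time. This proves the claim.

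The number of pieces is constant until (a) first occurs, which proves (1). We also obtain a horizontally generic form on which $\cD$ is unbalanced. If $z \notin \partial\Om$ on this form, move $z$ as in Lemma \ref{lem:separate}, and stop just after it first reaches $\partial\Om_t$. Just before each critical time, $\cD$ has nonzero flux at two zeros other than $z$, and the flux changes only at $z$ and $z'$. So $\cD$ stays unbalanced, which proves (2). The last assertion follows from Lemma \ref{lem:flux}.
\end{proof}

\section{Counting zeros} \label{sec:count}

For a horizontally periodic $X \in \cM$, let $L \subset T^\ast$ be the span of the horizontal core curves. Let $U \subset T$ be the annihilator of the horizontal saddle connections, which we now call {\em edges}. The space $p(U)$ is isotropic and contains each $p(\sig_\cC)$, so $\dim L \leq \dim p(U) \leq r$. We call $X$ a {\em configuration} if every edge is a loop and $\dim L = r$. In that case $\ker(p) \subset U$, and comparing dimensions gives $U = \Ann(L)$. A zero is {\em essential} if it lies on cylinders from at least two horizontal classes. The edges divide a neighborhood of a zero of order $m$ into $m+1$ upper and $m+1$ lower {\em sectors}.

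\begin{lem} \label{lem:config}
For each zero $z$, there is a configuration with an unbalanced class on which $z$ is essential.
\end{lem}

\begin{proof}
We argue as in Lemma 8.6 in \cite{Wri:cylinder}. Start with a form from part (2) of Lemma \ref{lem:generic}. Consider the nearby forms on which $\cD$ is horizontal, the absolute periods have rational imaginary parts, and all horizontal saddle connections are loops. Such forms exist because $\cM$ is saturated and defined over $\Q$, and they are horizontally periodic. Choose one, $X$, with the most horizontal cylinders. If there were a rational $u \in \Ann(L) \setminus U$, then $X + i\eps u$ would have an additional horizontal cylinder for small rational $\eps$. So $U = \Ann(L)$, and $\dim L = r$. By Lemma \ref{lem:twist}, $\cD$ is still a class and has the same boundary. Hence it is unbalanced and $z$ is essential.
\end{proof}

\begin{lem} \label{lem:local}
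Let $X$ be a configuration.
\begin{enumerate}
\item If all cylinders at a zero $y$ lie in the class $\cC$, then all edges at $y$ are $\cM$-parallel to $\cC$.
\item A balanced class has at most two pieces.
\end{enumerate}
\end{lem}

\begin{proof}
First, no new cylinder $B$ disjoint from the old core curves can appear on a nearby form. Indeed, the closure of $B$ would lie in a component of the complement of these curves. Such a component contains only one zero, so $\bet_B$ would be a loop homologous to a combination of edges. Let $\cB$ be the class of $B$. Since $\sig_\cC(\gam_B) = 0$ for every old class $\cC$, Lemma \ref{lem:twist} gives $\sig_\cB \in \Ann(L) = U$. This contradicts $\sig_\cB(\bet_B) = h_B$.

If an edge $e$ violates (1), choose a rational $u \in T$ that vanishes on the core curves of $\cC$ but not on $e$. We may assume the heights on $X$ are rational. For small rational $\eps$, the form $X + i\eps u$ is horizontally periodic, and $e$ crosses a new horizontal cylinder. The cylinders at $y$ are still horizontal, so the new cylinder is disjoint from the old core curves, a contradiction.

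For (2), perturb $X$ to a horizontally generic form, keeping the balanced class horizontal. The core curve of a new horizontal cylinder would be $\cM$-parallel to this class, so every old $\sig_\cC$ would vanish on it. It would then be disjoint from the old core curves. So the class keeps the same directed graph, and Lemma \ref{lem:generic} applies.
\end{proof}

The elements of $T/U = L^\ast$ that are nonnegative on all edges form a pointed polyhedral cone with nonempty interior. Call $u \in T$ {\em extremal} if it spans an extreme ray of this cone. Then the edges on which $u$ vanishes span a hyperplane in $L$.

\begin{lem} \label{lem:short}
Let $X$ be a configuration, and let $u$ be extremal. If some class has nonzero flux at $z$, then $u$ vanishes on an edge at $z$.
\end{lem}

\begin{proof}
Suppose not. Let $\sig$ be the sum of the $\sig_\cC$ over the classes on whose core curves $u$ is positive. The forms with periods $u + i\sig + \eps[\om]$, $\eps > 0$, lie in $\cM$ and have the same cylinder diagram as $X$. As $\eps \to 0$, they converge to the surface obtained by collapsing the edges and cylinders on which $u$ vanishes. All cylinders at $z$ survive in one component $X_0$ of the limit.

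An element of $T$ that annihilates the collapsed edges lies in $\R u + U$. So the symplectic subspace of $H^1(X_0;\R)$ provided by (G) and (A) contains an isotropic hyperplane coming from $U$. This hyperplane must be a line, spanned by $\sig$. By Lemma \ref{lem:flux}, there are three classes $\cC$ with $\phi_z(\cC) \neq 0$. For each of them, $\rho_z|_\cC$ pairs nontrivially with $u$ on $X_0$, so it is a nonzero multiple of $\sig$ in $H^1(X_0;\R)$.

Take a simple directed cycle in the graph whose vertices are the marked points of $X_0$ and whose arrows are its horizontal cylinders. Since $\sig$ is positive on this cycle, all three $\rho_z|_\cC$ are nonzero on it. But the cycle uses at most two cylinders at $z$.
\end{proof}

\begin{lem} \label{lem:essential}
There is a configuration with an unbalanced class on which every zero is essential.
\end{lem}

\begin{proof}
Let $z_0$ be a zero of minimal order. Among the configurations in Lemma \ref{lem:config} for $z_0$, choose one whose set $N$ of essential zeros is maximal. Let $\cX$ be the set of configurations that have an unbalanced class and whose set of essential zeros is $N$. Suppose there is a zero $y \notin N$. We will carry $y$ across $z_0$ and find that $y$ has smaller order than $z_0$.

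Adjust the heights so that the imaginary parts of the absolute periods are rational, and those of the periods between distinct zeros are irrational. When $y$ moves vertically, the form then stays horizontally periodic. Every edge is a loop except at a discrete set of times, when $y$ {\em crosses} a single other zero as described in Section \ref{sec:cross}. We describe upward motion, the downward case being symmetric.

{\em Step 1.} Suppose $X \in \cX$, and that a sector $S$ at a zero $z \neq y$ lies in a cylinder $C$ joining $y$ to $z$. Let $S'$ be a neighboring sector, separated from $S$ by the edge $f$. We claim that after changing the real parts of the periods, we can move $y$ vertically until $f$ is split, in such a way that:
\begin{enumerate}
\item[(i)] whenever $y$ crosses a zero $z'$ at which some class has nonzero flux, some edge at $z'$ that is not $\cM$-parallel to the class at $y$ remains unsplit;
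\item[(ii)] between crossings, the form lies in $\cX$.
\end{enumerate}

Choose an extremal $u$ with $u(f) > 0$. Then $u(\gam_C) > 0$, so $u$ is positive on all edges at $y$ by Lemma \ref{lem:local}. Let $X^\eps$ have periods $u + \eps\re[\om] + i\im[\om]$, and let $X^0$ be the limiting surface. After adding a suitable generic multiple of $\im[\om]$ to $u$, we may assume that $X^0$ has no vertical saddle connections, and that an upward ray from $y$ crosses $C$ and meets $f$.

Move $y$ on $X^\eps$ until $f$ is first split, which takes time at most $h_C$. On $X^0$, the slits avoid each other and the singular points, except where they start. So for small $\eps$, the sequence of cylinder diagrams does not depend on $\eps$. Moreover, there is $c > 0$, independent of $\eps$, such that every horizontal saddle connection ending at $y$ has length at least $c$ throughout the motion. Edges on which $u$ vanishes have length $O(\eps)$, so they are never split.

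We check (i) and (ii) one crossing at a time. Suppose the form lies in $\cX$ before $y$ crosses $z'$, and let $\cC$ be the class at $y$. Letting $\eps \to 0$, we see that $u$ is nonnegative on all edges and positive on the core curves of $\cC$. It is still extremal, since the edges on which it vanished have survived. So (i) follows from Lemma \ref{lem:short}.

Only cylinders of $\cC$ collapse, and those with $y$ on top survive, so the new form is a configuration with the same space $L$. An unbalanced class has nonzero flux at two zeros other than $y$, so it stays unbalanced. Among the zeros in $N$, only $z'$ could become inessential. Suppose it does. After the crossing, $z'$ is on top of a cylinder of $\cC$, so all cylinders at $z'$ lie in $\cC$. Then before the crossing, every cylinder with $z'$ on top was in $\cC$. Since $z'$ was essential, another class had nonzero flux there. The edge given by (i) now contradicts Lemma \ref{lem:local}. So all zeros in $N$ stay essential, and (ii) follows from the maximality of $N$. This proves the claim.

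Just after $f$ is split, $S'$ lies in a thin cylinder joining $z$ to $y$. Repeating the claim, we can therefore carry $y$ around $z$, one sector at a time. If a sector at a zero other than $y$ changes cylinders at a crossing, then the old and new cylinders both meet $y$ before the crossing, or both meet $y$ after it. So the class containing such a sector never changes.

{\em Step 2.} Let $P$ consist of $y$ and all zeros that are joined to $y$ by a cylinder at some moment during some sequence of these moves. Suppose $P$ does not contain every zero. On the initial configuration, some cylinder $B$ joins a zero $z \in P$ to a zero outside $P$, and $z \neq y$. No move can change the boundary of $B$, since that would put $y$ on this boundary. But carrying $y$ around $z$ places every sector at $z$, in turn, in a cylinder that meets $y$. This contradiction shows that $z_0 \in P$.

{\em Step 3.} Since $z_0$ is essential, two neighboring sectors at $z_0$ lie in different classes $\cC$ and $\cB$. Carrying $y$ around $z_0$, we obtain a crossing of $z_0$, say upward, at which the class at $y$ changes from $\cC$ to $\cB$. By Lemma \ref{lem:local}, every edge at $y$ is split. Each splitting point comes from a lower sector of $z_0$ in a collapsing cylinder. Since $z_0$ has minimal order, it has no more lower sectors than $y$ has edges. So all lower sectors of $z_0$ lie in collapsing cylinders, and they land in distinct edges at $y$.

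In particular, $\cB$ has nonzero flux at $z_0$ before the crossing. By (i), there is an unsplit edge $e$ at $z_0$ that is not $\cM$-parallel to $\cC$. It is a proper part of the top of a collapsing cylinder, so its ends lie in two different lower sectors. Since $e$ is not split, these two sectors land in the same edge at $y$, a contradiction.
\end{proof}

\begin{proof} (of Theorem \ref{thm:main})
By Lemma \ref{lem:generic}, $\cM$ is defined over $\Q$. Let $X$ be as in Lemma \ref{lem:essential}. Let $G$ be the connected bipartite graph whose vertices are the zeros and the pieces of the horizontal classes, with a {\em link} between $z$ and each piece containing $z$. To a link between $z$ and a piece of $\cC$ we attach the vector $\rho_z|_\cC \in U$ and the flux $\phi_z(\cC)$.

A cycle in $G$ lifts to a closed curve in $X$ that crosses cylinders of the corresponding pieces. On this curve, the vector of a link counts the signed number of times the cycle uses that link. So the links with zero flux are bridges, and the vectors of the links span a subspace of $p(U)$ of dimension at least $b_1(G)$. Let $b$ be the number of balanced classes. Each balanced class $\cC$ contains a directed cycle, on which $\sig_\cC$ is positive while the other shears and the vectors of all links vanish. Hence
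\[
b_1(G) + b \leq \dim p(U) = r .
\]

Let $G_1 \subset G$ be the subgraph formed by the links with nonzero flux. Say it has $q \geq 1$ components and contains $n_1$ zeros. By Lemma \ref{lem:flux}, zeros have degree at least $3$ in $G_1$ and pieces have degree at least $2$. So $b_1(G_1) - q \geq n_1/2$, and
\[
n_1 \leq 2b_1(G) - 2q .
\]
Contracting each component of $G_1$ turns $G$ into a tree. Its vertices are these $q$ components, the remaining $n_0 = n - n_1$ zeros, and the pieces without flux. By Lemmas \ref{lem:flux} and \ref{lem:local}, there are at most $2b$ such pieces. The remaining zeros are pairwise nonadjacent, and they have degree at least $2$ because they are essential. Counting the links of the tree gives $2n_0 \leq n_0 + q + 2b - 1$. Therefore
\[
n = n_0 + n_1 \leq 2\left(b_1(G) + b\right) - q - 1 \leq 2r - 2 .
\]

It remains to find a leaf that is not closed. Choose $z$ and $\cC$ with $\phi_z(\cC) \neq 0$. Circumferences within a class are commensurable, since $\cM$ is defined over $\Q$. Reciprocals of pairwise nonproportional linear functions are linearly independent. So after a real perturbation, the reciprocals of the circumferences, one from each class, are linearly independent over $\Q$. The path $X + t\rho_z$, $t \in \R$, lies in a leaf and is a linear flow on the torus of twists of the horizontal cylinders. By Kronecker's theorem, its closure contains $X + t\,\rho_z|_\cC$ for all $t$. Since $p(\rho_z|_\cC) \neq 0$, these forms have uncountably many different groups of absolute periods, so the leaf is not closed.
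\end{proof}

\section{Free simple zeros} \label{sec:simple}

This section is independent of Sections \ref{sec:cross} and \ref{sec:count}.

\begin{proof} (of Theorem \ref{thm:simple})
Let $z$ be the free simple zero, and let $X_s = X + s\rho_z$ for small $s \in \C$. Let $Q$ be a summand of the decomposition in (B), and let $\bet_s \in Q^{1,0}(X_s)$ vary holomorphically. Identify $X_s$ with $X$ away from the slits, and set $\dot\bet = \partial_s\bet_s|_{s=0}$. Near $z$, let $x = \int\om$ be the flat coordinate, so that $\zeta = \sqrt{x-s}$ is a local coordinate on $X_s$. Writing $\bet_s = dF(s,\zeta)$ and differentiating at fixed $x$ gives
\[
\dot\bet = d\left( \partial_s F - \bet/\om \right) .
\]
So $\dot\bet$ is a differential of the second kind, with a pole at most at $z$. Its cohomology class is the Gauss--Manin derivative of $\bet_s$, which lies in $Q \otimes \C$. Pairing it with a holomorphic $1$-form $\al$ in a different summand gives $\Res_z(\al\bet/\om) = 0$. Since $z$ is simple, $\al$ or $\bet$ vanishes at $z$.

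This holds at every point of $\cM$, and vanishing at $z$ is an analytic condition. So for every summand $Q$ with at most one exception, all forms in $Q^{1,0}$ vanish at $z$ throughout $\cM$. Fix such a $Q$, and let $X$ have dense orbit. Then $\dot\bet$ is always holomorphic, so $Q^{1,0}$ is flat along $X_s$. Any $\bet \in Q^{1,0}(X)$ extends to a flat section, and then $\partial_s\bet_s = 0$. Thus the function $h = \bet/\om$ remains continuous after slitting and regluing, so it takes the same values along the two slits. In other words, near $z$ it is a function of $x$.

Suppose $h$ is not constant. The functions $h_0 = h$ and $h_{j+1} = dh_j/\om$ are all functions of $x$ near $z$. They generate the function field of a curve $Y$, and the map $X \to Y$ is ramified at $z$. The form $\om = dh_0/h_1$ is pulled back from $Y$, contradicting primitivity. Hence $Q^{1,0} \subset \C\om$, so either $Q = 0$, or $Q = p(T)$ and $\cM$ has rank $1$.

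If $\cM$ has rank $1$, then it is not defined over $\Q$, since it does not consist of torus covers. There is at most one nonzero summand besides $p(T)$, and it must be a Galois conjugate of $p(T)$. So $g = 2$, and $\cM$ is a $3$-dimensional orbit closure in $\Om\cM_2(1,1)$. By \cite{McM:SL2R}, it is a locus of eigenforms.

Otherwise, $p(T)$ is the only nonzero summand, and $\cM$ has rank $g$. By Theorem 1.1 in \cite{MW:fullrank}, $\cM$ is a stratum component or a locus of hyperelliptic forms. In the second case, the hyperelliptic involution $\tau$ acts on $T$ by $-1$, so $\rho_z + \rho_{\tau(z)} = 0$. Then $z$ and $\tau(z)$ are the only zeros, and $\cM = \Om\cM_2(1,1)$.
\end{proof}

\end{document}
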